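\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bS{\mathbf{S}}
\newcommand\bfp{\mathbf{p}}
\newcommand\bft{\mathbf{t}}
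\newcommand\bfu{\mathbf{u}}
\newcommand\bfv{\mathbf{v}}
\newcommand\bfw{\mathbf{w}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\fro{\mathfrak{o}}
\newcommand\srX{\mathscr{X}}
\newcommand\srY{\mathscr{Y}}
\newcommand\Halg{\widetilde{\mathrm{H}}_{\mathrm{alg}}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\sEnd{\mathcal{E}nd}
\newcommand\sExt{\mathcal{E}xt}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{O'Grady's filtration on twisted K3 surfaces via divisors on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14F08, 14J28}

\begin{abstract}
Chen, Li, Zhang and Zhang state that the second Chern class of a complex $\cE$ on a twisted K3 surface, corrected by a twisted Beauville--Voisin class, lies in step $\frac12\dim\Ext^1(\cE,\cE)$ of O'Grady's filtration. We give a short argument in which divisors on curves replace hyper-K\"ahler geometry. It proves:
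\begin{itemize}
\item the full statement if the Picard number is at least four, if the Brauer class has order at most two, or if its order is prime to the greatest common divisor of the intersection numbers on the surface;
\item on every twisted K3 surface, the statement under a divisibility condition on the rank of $\cE$, and a weaker bound for the other ranks.
\end{itemize}
We do not obtain the statement without restriction. Our range contains every case reached by the original argument, one step of which cannot be carried out in general.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Filtrations on twisted K3 categories}
Let $X$ be a complex projective K3 surface, with Beauville--Voisin class $\fro_X$ \cite{BV04}. The $i$-th step of O'Grady's filtration \cite{OG13} is the subset
\[
\bS_i(X)=\{[x_1]+\dots+[x_i]+q\,\fro_X \mid x_1,\dots,x_i\in X,\ q\in\QQ\}\subset \CH_0(X).
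\]
For a complex $\cE$, put $d(\cE)=\frac12\dim\Ext^1(\cE,\cE)$. Voisin \cite{Voi15} proved that $c_2(\cE)\in\bS_{d(\cE)}(X)$ for simple vector bundles, and Shen--Yin--Zhao \cite{SYZ20} extended this to all of $\rD^b(X)$.

Now let $\srX\to X$ be a $\mu_m$-gerbe, and let $\rD^{(1)}(\srX)$ be its bounded derived category of twisted coherent sheaves. The main theorem of Chen--Li--Zhang--Zhang \cite[Theorem 1.1]{CLZZ} asserts that exactly one class $\fro_\srX\in\CH_0(X)$ of degree one satisfies
\begin{equation}\label{eq:main}
c_2(\cE)-\rank(\cE)\,\fro_\srX\in\bS_{d(\cE)}(X)
\end{equation}
for all $\cE\in\rD^{(1)}(\srX)$.

Write $n$ for the order of the Brauer class of $\srX$. It divides the rank of every object. Write $\nu$ for the greatest common divisor of the numbers $D\cdot D'$ with $D,D'\in\NS(X)$, and $\Halg(\srX)$ for the algebraic twisted Mukai lattice. In Definition \ref{def:o} we attach to $\srX$ a positive integer $\kappa$, for which we prove:

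\begin{theorem}\label{mainthm}
On every twisted K3 surface $\srX\to X$, there is a unique class $\fro_\srX\in\CH_0(X)$ of degree one such that \eqref{eq:main} holds for all $\cE\in\rD^{(1)}(\srX)$ of rank divisible by $\kappa n$. Moreover:
\begin{enumerate}
\item[(i)] $\kappa n$ divides the rank of every $\bfv\in\Halg(\srX)$ that has square $-2$ or is orthogonal to a nonzero isotropic vector of $\Halg(\srX)$;
\item[(ii)] $\kappa$ divides $\gcd(n,\nu)$, and $\kappa=1$ if $n\le2$ or $\rho(X)\ge4$;
\item[(iii)] $c_2(\cE)-\rank(\cE)\,\fro_\srX\in\bS_{\kappa d(\cE)}(X)$ for every $\cE\in\rD^{(1)}(\srX)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The statement of \cite[Theorem 1.1]{CLZZ} holds in full if $\gcd(n,\nu)=1$, if $n\le 2$, or if $\rho(X)\ge4$. For rigid objects, \eqref{eq:main} holds on every twisted K3 surface.
\end{corollary}

\emph{Theorem \ref{mainthm} falls short of the unrestricted statement, because we do not prove that $\kappa=1$ in all cases.} The argument of \cite{CLZZ} does not reach the remaining cases either. Given a simple bundle $\cE$, it chooses two Mukai vectors, each orthogonal to an isotropic vector, whose ranks differ by $\rank(\cE)$ (see \cite[Proposition 4.3 and \S4.3]{CLZZ}). Whenever such vectors exist, part (i) shows that our theorem applies to $\cE$. Example \ref{ex:gap} shows that they need not exist. A related existence hypothesis appears in the recent work of Li--Li \cite[Corollary 1.3]{LL26}.

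\subsection{Relation to earlier work}
As in \cite[Proposition 4.6]{CLZZ}, which builds on \cite{Voi15,LZ22}, we compare two bundles of equal rank through the cokernel $\cQ$ of a general map between them. The recovery of the bundles from $\cQ$, the resulting parameter count, and the use of direct sums of widely separated twists all come from that proof. There, $\cQ$ is regarded as a point of a hyper-K\"ahler moduli space, which is then compared with an untwisted one. The proof relies on theorems of Lin \cite{Lin20}, Marian--Zhao \cite{MZ20}, Li--Zhang \cite{LZ22} and Bayer--Macr\`i \cite{BM14}.

We need none of these four results, owing to three changes.
\begin{enumerate}
\item The sheaf $\cQ$ is a twisted line bundle on a curve $C$, so $\cQ^{\otimes m}$ is an ordinary one. A reduced divisor of large degree determines both $C$ and its own line bundle. Hence Voisin's theorem on orbits in $X^{(k)}$ applies directly. This is a variant of the classical birational map between a relative Jacobian and a Hilbert scheme \cite{Bea99}.
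\item The parameter count works for arbitrary bundles, simple or not. So the reduction from complexes to bundles, which we take from \cite{SYZ20}, needs no Harder--Narasimhan or Jordan--H\"older filtrations.
\item The auxiliary bundles are Fourier--Mukai transforms of line bundles on rational curves. No moduli space of stable sheaves of dimension greater than two is needed.
\end{enumerate}
Rational curves on a Fourier--Mukai partner already serve to describe $\fro_\srX$ in \cite[Remark 4.4]{CLZZ}. Li--Li \cite[Theorem 1.2]{LL26} use them to show that $\fro_\srX=\fro_X$. We neither use nor reprove that equality.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:curves} compares bundles of equal rank and then passes to complexes. In Section \ref{sec:BV} we construct $\fro_\srX$, prove Theorem \ref{mainthm}, and discuss the remaining cases.

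\subsection*{Convention}
We work over $\CC$, and Chow groups have rational coefficients. Twisted Chern classes can have fractional degree, so we allow $q\in\QQ$ in the definition of $\bS_i(X)$, as in \cite{LL26}. For cycles of integral degree this is O'Grady's definition. We write $\hom=\dim\Hom$ and fix an ample divisor $H$ on $X$.

\section{Preliminary}\label{sec:prelim}

\subsection{Zero-cycles on K3 surfaces}
By the theorem of Bogomolov and Mumford, every ample divisor on a K3 surface is linearly equivalent to a sum of rational curves, and every point lies on an integral curve of geometric genus at most one (\cite[Appendix]{MM83}, \cite[Chapter 13]{Huy16}). Points of rational curves have class $\fro_X$, and products of divisors are multiples of $\fro_X$ \cite{BV04}.

We compute in the $\QQ$-vector space
\[
A=\CH_0(X)/\QQ\,\fro_X,
\]
and denote by $S_i\subset A$ the image of $\bS_i(X)$. Thus $S_0=0$, $S_i\subset S_{i+1}$ and $S_i+S_j=S_{i+j}$. The next lemma is essentially in \cite{OG13}.

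\begin{lemma}\label{lem:OG}
A zero-cycle with rational coefficients on an integral curve $C\subset X$ of geometric genus $g$ has class in $S_g$. Each $S_i$ is stable under multiplication by $\QQ$.
\end{lemma}
\begin{proof}
The curve $C$ meets an ample sum of rational curves, so some point $c$ of its normalization $\widetilde C$ has class $0$ in $A$. The image of $\Pic^0(\widetilde C)\to A$ is divisible, hence a $\QQ$-subspace, and it contains the class of each point of $C$. It lies in $S_g$, because every element of $\Pic^0(\widetilde C)$ has the form $c_1+\dots+c_g-gc$. Using curves with $g\le1$ gives $\QQ\cdot S_1=S_1$, and the second assertion follows.
\end{proof}

\begin{theorem}[{Voisin \cite[Theorem 2.1]{Voi15}}]\label{thm:voisin}
Let $0\le i\le k$, and let $Z\subset X^{(k)}$ be an irreducible constructible subset of dimension at least $k-i$. If all cycles in $Z$ have the same class in $A$, then this class lies in $S_i$.
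\end{theorem}

Voisin states this for closed $Z$ and integral rational equivalence. The two forms are equivalent, since the integral Chow group is torsion-free \cite{Roi80} and orbits are countable unions of closed subsets.

\subsection{Twisted sheaves and Chern classes}
A twisted sheaf is a coherent sheaf of weight one on $\srX$, and a bundle is a locally free twisted sheaf. Chern classes are those on the stack, viewed in $\CH^*(X)$ through the pullback isomorphism $\CH^*(X)\cong\CH^*(\srX)$ \cite{Vis89}. These are the classes used in \cite{CLZZ}. Set
\[
z(\cE)=[c_2(\cE)]=-[\ch_2(\cE)]\in A,\qquad \gamma(\cE)=(\rank\cE,\,z(\cE))\in\ZZ\oplus A.
\]
Then $\gamma$ is additive in distinguished triangles and unchanged by tensoring with a line bundle from $X$.

For $\cE,\cF\in\rD^{(1)}(\srX)$, the complex $R\sHom(\cE,\cF)$ has weight zero and descends to $X$. So Riemann--Roch and Serre duality $\Ext^i(\cE,\cF)\cong\Ext^{2-i}(\cF,\cE)^*$ take their usual form. In particular, for a sheaf $\cE$ and a torsion sheaf $\cT$,
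\begin{equation}\label{eq:RR}
\chi(\cE,\cE)=2\hom(\cE,\cE)-2d(\cE),\qquad \chi(\cT,\cT)=-c_1(\cT)^2.
\end{equation}
We also use Mukai's lemma, which is valid in any K3 category.

\begin{lemma}[{\cite[Lemma 2.7]{HMS08}}]\label{lem:mukai}
Let $\cF\to\cE\to\cG\to\cF[1]$ be a distinguished triangle with $\Ext^{\le0}(\cF,\cG)=0$ and $\Ext^{<0}(\cG,\cG)=0$. Then $d(\cF)+d(\cG)\le d(\cE)$.
\end{lemma}

\subsection{Mukai lattice and Fourier--Mukai partners}
Choose a lift $B\in\rH^2(X,\QQ)$ of the Brauer class. Following \cite{HS05}, Mukai vectors of objects lie in
\[
\Halg(\srX)=\{(r,c,s)\in\ZZ\oplus\rH^2(X,\ZZ)\oplus\ZZ\mid c-rB\in\NS(X)_\QQ\}.
\]
With $(r,c,s)^2=c^2-2rs$, this is an even lattice of signature $(2,\rho(X))$, and $\chi(\cE,\cF)=-\langle\bfv(\cE),\bfv(\cF)\rangle$. The ranks of its vectors form the group $n\ZZ$. The vector $\bfp=(0,0,1)$ of a point satisfies $\langle\bfv,\bfp\rangle=-\rank\bfv$.

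\begin{theorem}[{Yoshioka \cite[Theorems 3.16 and 4.3]{Yos06}}]\label{thm:yoshioka}
Let $\bfu\in\Halg(\srX)$ be primitive, with $\rank\bfu>0$ and $\bfu^2\ge-2$. For a generic polarization there is a stable twisted sheaf with Mukai vector $\bfu$. If $\bfu^2=0$, these sheaves are parametrized by a projective K3 surface $Y$, and for a suitable gerbe $\srY\to Y$ the universal sheaf $\cU$ defines an equivalence
\[
\Phi\colon\rD^{(1)}(\srY)\to\rD^{(1)}(\srX),\qquad \Phi(\cO_y)=\cU_y.
\]
\end{theorem}

Such an equivalence induces an isometry $\Halg(\srY)\cong\Halg(\srX)$ compatible with Mukai vectors \cite{HS05}. All we use about stable sheaves is that they are simple and torsion-free.

\section{Cycles on degeneracy curves}\label{sec:curves}

In this section we bound differences of second Chern classes. The class $\fro_\srX$ plays no role yet.

\subsection{Constant cycle families}
\begin{definition}
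A \emph{constant cycle family} is a bundle $\cE$ on $\srX\times T$, where $T$ is an irreducible variety, such that $z(\cE_t)$ is independent of $t$ and each isomorphism class occurs for only finitely many $t$. We denote the constant values by $z(\cE)$ and $\gamma(\cE)$. For $i\ge0$, the family has \emph{defect at most $i$} if $d(\cE_t)\le\dim T+i$ for all $t$.
\end{definition}

A single bundle $\cE$, possibly zero, is such a family, of defect at most $d(\cE)$. The central estimate is the following.

\begin{proposition}\label{prop:key}
Let $\cE$ and $\cF$ be constant cycle families of equal rank, with defects at most $i$ and $j$. Then $z(\cE)-z(\cF)\in S_{i+j}$.
\end{proposition}

Before proving it, we put it in the form in which it will be used. Let $G_i\subset\ZZ\oplus A$ be the set of elements
\[
\gamma(\cE)-\gamma(\cF)+(0,\zeta),
\]
where $\cE$ and $\cF$ are constant cycle families with defects at most $a$ and $b$, $\zeta\in S_c$, and $a+b+c\le i$.

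\begin{corollary}\label{cor:G}
We have $-G_i=G_i$, $G_i+G_j\subset G_{i+j}$, and $G_i\cap(0\oplus A)=0\oplus S_i$.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma \ref{lem:OG} and the third from Proposition \ref{prop:key}. For the second, take constant cycle families $\cE,\cE'$ over $T,T'$, and form the bundles $\cE_t\oplus\cE'_{t'}(aH)$ over $T\times T'$. Serre vanishing holds uniformly over a base of finite type. So for $a\gg0$ the groups $\Ext^1(\cE_t,\cE'_{t'}(aH))$ and their Serre duals vanish, and the direct sum has $d=d(\cE_t)+d(\cE'_{t'})$. By the Krull--Schmidt theorem, each isomorphism class still occurs finitely often. Thus both $\gamma$ and the bounds on the defect add.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Let $T,T'$ be the bases of $\cE,\cF$. We may assume that the common rank $r$ is positive. Shrink $T$ and $T'$ so that the numbers
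\[
e=\hom(\cE_s,\cE_s),\quad f=\hom(\cF_t,\cF_t),\quad d_1=d(\cE_s),\quad d_2=d(\cF_t)
\]
are constant. Replace $\cE$ by $\cE(aH)$ with $a\gg0$. Then for all $(s,t)\in T\times T'$ the sheaf $\sHom(\cF_t,\cE_s)$ is globally generated and has no higher cohomology. By Serre duality,
\begin{equation}\label{eq:vanish}
\Hom(\cE_s,\cF_t)=\Ext^1(\cE_s,\cF_t)=0 .
\end{equation}
We may also assume that $L=\det\cE_s\otimes\det\cF_t^{-1}\in\Pic(X)$, which is independent of $(s,t)$, is ample. Put $L^2=2g-2$ and $h=\hom(\cF_t,\cE_s)$.

The spaces $\Hom(\cF_t,\cE_s)$ form a vector bundle of rank $h$ over $T\times T'$. Let $U$ be the open set of triples $(s,t,\phi)$ for which $\det\phi$ defines a smooth curve $\iota\colon C\hookrightarrow X$. It is nonempty by global generation and generic smoothness, since the determinant hypersurface is singular only in codimension four in the space of matrices. The curve $C\in|L|$ is connected of genus $g$. As $C$ is smooth, $\phi$ has corank one along it, and we get an exact sequence
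\begin{equation}\label{eq:coker}
0\to\cF_t\xrightarrow{\ \phi\ }\cE_s\to\iota_*\cQ\to0
\end{equation}
in which $\cQ$ is a twisted line bundle on $C$. Computing $\chi(\iota_*\cQ,\iota_*\cQ)$ from \eqref{eq:RR} and \eqref{eq:coker} gives $2-2g=(2e-2d_1)+(2f-2d_2)-2h$, that is,
\begin{equation}\label{eq:count}
h-(e+f-1)=g-d_1-d_2 .
\end{equation}

Fix $b$ so large that the ordinary line bundles $N=\cQ^{\otimes m}(bH)$ on the curves $C$ have degree $k\ge\max(2g,i+j)$. They are base point free and nonspecial. Hence
\[
P=\{(s,t,\phi,D)\mid (s,t,\phi)\in U,\ D\in|N|\text{ reduced}\}
\]
is a dense open subset of a $\mathbb P^{k-g}$-bundle over $U$. Let $\psi\colon P\to X^{(k)}$ be the morphism that records $D$.

All cycles in $\psi(P)$ have the same class. Indeed, apply Grothendieck--Riemann--Roch to $\iota$ and the untwisted vector bundle $\cF_t^\vee|_C\otimes\cQ$. Products of divisors vanish in $A$, so we obtain $r[\ch_2(\iota_*\cQ)]=r[\iota_*c_1(\cQ)]$. Therefore
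\begin{equation}\label{eq:class}
[D]=m\,[\iota_*c_1(\cQ)]=-m\,(z(\cE)-z(\cF))\quad\text{in }A .
\end{equation}

\begin{claim}
The fibres of $\psi$ have dimension at most $e+f-1$.
\end{claim}

Two distinct irreducible curves in $|L|$ share at most $2g-2<k$ points, so $D$ determines $C$. It then determines $N=\cO_C(D)$, and hence $\cQ$ up to the finite group $\Pic(C)[m]$.

Suppose that $(s,t,\phi)$ and $(s',t',\phi')$ have isomorphic cokernels. By \eqref{eq:vanish}, an isomorphism of the cokernels lifts uniquely to a map $\cE_s\to\cE_{s'}$. Its inverse lifts too, and uniqueness shows that the two lifts are inverse to each other. So the two sequences \eqref{eq:coker} are isomorphic. This leaves finitely many possibilities for $(s',t')$. For each of them, the possible $\phi'$ form one orbit of $\Aut(\cE_{s'})\times\Aut(\cF_{t'})$. This group has dimension $e+f$, and its diagonal scalars act trivially. The claim follows.

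Combining the claim with \eqref{eq:count}, we find
\[
\begin{aligned}
\dim\psi(P)&\ge\dim T+\dim T'+h+(k-g)-(e+f-1)\\
&=k-(d_1-\dim T)-(d_2-\dim T')\ \ge\ k-i-j .
\end{aligned}
\]
By Theorem \ref{thm:voisin}, the class \eqref{eq:class} lies in $S_{i+j}$. Lemma \ref{lem:OG} allows us to divide by $-m$. \qed

\subsection{From bundles to complexes}
\begin{proposition}\label{prop:complex}
Every $\cE\in\rD^{(1)}(\srX)$ satisfies $\gamma(\cE)\in G_{d(\cE)}$.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:G}, the assertion is invariant under shifts, and in a triangle as in Lemma \ref{lem:mukai} it passes from $\cF$ and $\cG$ to $\cE$. As in \cite{SYZ20}, we use the following triangles, all of which satisfy the hypotheses of that lemma:
\begin{itemize}
\item $\tau^{<a}\cE\to\cE\to\mathcal H^a(\cE)[-a]$, for a complex with top cohomology in degree $a$;
\item $\cT\to\cE\to\cE/\cT$, for a sheaf, where $\cT$ is its torsion subsheaf or its largest zero-dimensional subsheaf;
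\item $(\cE^{\vee\vee}/\cE)[-1]\to\cE\to\cE^{\vee\vee}$, for a torsion-free sheaf.
\end{itemize}
For bundles the assertion holds by definition. It remains to show that $z(\cT)\in S_{d(\cT)}$ when $\cT$ is pure of dimension zero or one. By the localization sequence, $z(\cT)$ is represented by a cycle on the support of $\cT$.

\subsubsection*{i). Dimension zero}
By \eqref{eq:RR}, $d(\cT)=\hom(\cT,\cT)$, which is at least the number of points in the support. Now apply Lemma \ref{lem:OG}.

\subsubsection*{ii). Dimension one}
Let $f_a\colon C_a\to X$ be the normalizations of the components of the support, with genera $g_a$. By Lemma \ref{lem:OG}, it suffices to prove
\[
\sum_a g_a\le\dim\rH^1(X,\sEnd\,\cT)\le d(\cT).
\]
Taking traces on the nonzero locally free sheaves $f_a^*\cT/\text{torsion}$ gives a map $\sEnd\,\cT\to\bigoplus_a f_{a*}\cO_{C_a}$. The image of the identity is a nonzero constant on each $C_a$, so the cokernel has finite support. Since $\rH^1$ is right exact on sheaves of dimension at most one, the map is onto on $\rH^1$. This gives the first inequality.

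The local-to-global spectral sequence embeds $\rH^1(X,\sEnd\,\cT)$ in $\Ext^1(\cT,\cT)$. The Yoneda product on this subspace factors through $\rH^2(X,\sEnd\,\cT)=0$. So the subspace is isotropic for the nondegenerate Serre pairing, which gives the second inequality.
\end{proof}

\section{Twisted Beauville--Voisin class}\label{sec:BV}

In this section we read off $\fro_\srX$ from $G_0$ and prove Theorem \ref{mainthm}.

\subsection{Construction of $\fro_\srX$}
By Corollary \ref{cor:G}, $G_0$ is a group, and the rank embeds it in $n\ZZ$. The next result, proved in \S\ref{ssec:existence}, supplies elements of it.

\begin{proposition}\label{prop:existence}
Suppose that $\bfv\in\Halg(\srX)$ has square $-2$ or is orthogonal to a nonzero isotropic vector of $\Halg(\srX)$. Then $G_0$ contains an element with the same rank as $\bfv$.
\end{proposition}

For any $\bfw\in\Halg(\srX)$ of rank $n$, the vector
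\begin{equation}\label{eq:uw}
\bfu_\bfw=n\bfw+\tfrac12\bfw^2\,\bfp
\end{equation}
is isotropic of rank $n^2$. Applying the proposition to it shows that $G_0$ is infinite cyclic.

\begin{definition}\label{def:o}
We define the integer $\kappa>0$ and the degree one class $\fro_\srX\in\CH_0(X)$ by requiring that $\kappa n\cdot(1,[\fro_\srX])$ generate $G_0$.
\end{definition}

\subsection{Proof of Proposition \ref{prop:existence}}\label{ssec:existence}
We may assume that $\rank\bfv>0$. If $\bfv^2=-2$, Theorem \ref{thm:yoshioka} gives a simple sheaf $\cE$ with Mukai vector $\bfv$. Then $d(\cE)=0$, and $\gamma(\cE)\in G_0$ by Proposition \ref{prop:complex}.

In the other case, $\bfv$ is orthogonal to an isotropic vector $\bfu$ of nonzero rank. If $\bfv^2=0$, take $\bfu=\bfv$. Otherwise $\bfv^\perp_\QQ$ is nondegenerate and contains an isotropic vector, so it is spanned by isotropic vectors, and it is not contained in $\bfp^\perp_\QQ$. Rescale $\bfu$ to be primitive of rank $r>0$, and take $Y$, $\cU$ and $\Phi$ from Theorem \ref{thm:yoshioka}.

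\begin{claim}\label{claim:free}
For each $x\in X$, at most one of the sheaves $\cU_y$ fails to be locally free at $x$.
\end{claim}

Let $y\ne y'$, and let $\cT=\cU_y^{\vee\vee}/\cU_y$ have length $\ell$. Since $\Phi$ is an equivalence, $\Ext^1(\cU_{y'},\cU_y)=0$. So every map $\cU_{y'}\to\cT$ lifts to $\cU_y^{\vee\vee}$, and therefore extends to the bundle $\cU_{y'}^{\vee\vee}$. It follows that
\[
\hom(\cU_{y'},\cT)\le r\ell=\chi(\cU_{y'},\cT).
\]
As $\cU_{y'}$ has projective dimension at most one, this forces
\[
0=\Ext^1(\cU_{y'},\cT)=\rH^0(X,\sExt^1(\cU_{y'},\cO)\otimes\cT).
\]
Hence $\cU_{y'}$ is locally free on the support of $\cT$, which proves the claim.

Let $\iota\colon R\hookrightarrow Y$ be an integral rational curve. The Brauer group of a complex curve is trivial, so $R$ carries a $\srY$-twisted line bundle $\cQ$. We show that for every $k\gg0$ the objects
\[
\cF_M=\Phi(\iota_*(\cQ\otimes M)),\qquad M\in\Pic^k(R),
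\]
form a constant cycle family of defect at most $0$.

The sheaf $\cV=\cU|_R\otimes\cQ$ on $\srX\times R$ is flat over $R$ with torsion-free fibres, and $\cF_M$ is the derived direct image of $\cV\otimes M$ on $\srX$. Choose an exact sequence $0\to\cA_1\to\cA_0\to\cV\to0$ with $\cA_0$ locally free. Then $\cA_1$ is flat over $R$ with locally free fibres, so it is locally free. For $k\gg0$, all the groups $\rH^1(R,\cA_i|_{x\times R}\otimes M)$ vanish. So $\cF_M$ is the cone of a map of bundles on $\srX$ whose fibre at $x$ is
\[
\rH^0(R,\cA_1|_{x\times R}\otimes M)\to\rH^0(R,\cA_0|_{x\times R}\otimes M).
\]
By Claim \ref{claim:free}, $\cA_1\to\cA_0$ is injective at the general point of $x\times R$, so this linear map is injective. Thus $\cF_M$ is a bundle. Using a Poincar\'e bundle in place of $M$ gives a family over $\Pic^k(R)$.

Since $\Phi$ is an equivalence, the $\cF_M$ are pairwise nonisomorphic, and \eqref{eq:RR} gives
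\[
d(\cF_M)=\tfrac12R^2+1=p_a(R)=\dim\Pic^k(R).
\]
As $R$ is rational, $\Pic^k(R)\cong\mathbb G_m^a\times\mathbb G_a^b$ is an open subset of an affine space, so $z(\cF_M)$ is constant. We conclude that $\gamma(\cF_M)\in G_0$.

The Mukai vector of $\iota_*(\cQ\otimes M)$ is $(0,[R],s+k)$, where $s$ depends only on $\cQ$. Rational curves generate $\NS(Y)$. So, as $R$ and $k\gg0$ vary, these vectors generate $\bfp^\perp\subset\Halg(\srY)$. Hence the vectors $\bfv(\cF_M)$ generate $\bfu^\perp$. Write $\bfv$ as an integral combination of them. The same combination of the $\gamma(\cF_M)$ is the required element of $G_0$. \qed

\subsection{Proof of Theorem \ref{mainthm}}

\subsubsection*{i). The bounds}
Let $\cE\in\rD^{(1)}(\srX)$ have rank $r$, and let $k\ge1$ be such that $\kappa n$ divides $kr$. Then $kr(1,[\fro_\srX])\in G_0$. By Proposition \ref{prop:complex} and Corollary \ref{cor:G},
\[
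k\gamma(\cE)-kr(1,[\fro_\srX])\in G_{kd(\cE)}\cap(0\oplus A)=0\oplus S_{kd(\cE)} .
\]
Dividing by $k$ gives $c_2(\cE)-r\fro_\srX\in\bS_{kd(\cE)}(X)$. The case $k=1$ is \eqref{eq:main}, and the case $k=\kappa$ is (iii).

\subsubsection*{ii). The integer $\kappa$}
Part (i) is Proposition \ref{prop:existence}. For (ii), let $\bfw,\bft\in\Halg(\srX)$ have ranks $n$ and $0$. The vector \eqref{eq:uw} satisfies $\langle\bfu_\bfw,\bfw\rangle=\frac n2\bfw^2$ and $\langle\bfu_\bfw,\bft\rangle=n\langle\bfw,\bft\rangle$. It is therefore orthogonal to
\[
\langle\bfw,\bft\rangle\bfw-\tfrac12\bfw^2\,\bft ,
\]
which has rank $n\langle\bfw,\bft\rangle$. By (i), $\kappa$ divides $\langle\bfw,\bft\rangle$. Taking $\bft=\bfp$ gives $\kappa\mid n$. Taking $\bft=(0,D,0)$ and comparing $\bfw$ with $\bfw+(0,D',0)$ gives $\kappa\mid D\cdot D'$.

For the other two cases we choose $\bfw$ as in \cite[Lemma 2.3]{LL26}. Adding multiples of $\bfp$ changes $\bfw^2$ by arbitrary multiples of $2n$. If $n\le2$, we can arrange that $\bfw^2\in\{-2,0\}$. If $\rho(X)\ge4$, arrange that $\bfw^2>0$. Then $\bfw^\perp$ is indefinite of rank at least five, so it contains an isotropic vector by Meyer's theorem. In both cases (i) gives $\kappa=1$.

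\subsubsection*{iii). Uniqueness}
Fix a primitive isotropic vector of rank $r>0$, with $Y,\cU,\Phi$ as in Theorem \ref{thm:yoshioka}. By (i), $\kappa n$ divides $r$. The map $y\mapsto z(\cU_y)$ is induced by the correspondence $-\ch_2(\cU)$. It therefore takes a single value $z_0$ on all rational curves of $Y$. It is not constant on $Y$. Otherwise $\ch(\cU_y)$ would be constant, and Grothendieck--Riemann--Roch for $\Phi^{-1}$ would make all points of $Y$ equal in $\CH_0(Y)$, contrary to Mumford's theorem \cite{Mum68}.

Let $\fro'$ be any class of degree one for which \eqref{eq:main} holds for the sheaves $\cU_y$. We show that $r[\fro']=z_0$, which determines $\fro'$. As in \cite{OG13}, consider
\[
\{(y,x)\in Y\times X\mid z(\cU_y)-r[\fro']=[x]\text{ in }A\}.
\]
This is a countable union of closed subsets, and it maps onto $Y$ because $d(\cU_y)=1$. So it contains an irreducible projective surface dominating $Y$. Let $\Gamma$ be a resolution of that surface, with projections $\pi\colon\Gamma\to Y$ and $f\colon\Gamma\to X$. By the previous paragraph, $f$ is not constant.

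Let $R\subset Y$ be an ample sum of rational curves. Then $\pi^*R$ is nef and big, while $f^*H$ is nef and not numerically trivial. The Hodge index theorem gives $\pi^*R\cdot f^*H>0$. So $f(\pi^{-1}R)$ contains a curve, and every point of this curve has class $z_0-r[\fro']$. The curve meets a rational curve of $X$, so this class is zero. \qed

\subsection{Further remarks}
In the following example, Theorem \ref{mainthm}(i) does not force $\kappa=1$.

\begin{example}\label{ex:gap}
Let $\NS(X)=\ZZ H$ with $H^2=10$. There are two orthogonal hyperbolic planes in $\rH^2(X,\ZZ)$, with standard bases $e_i,f_i$, such that $H=e_1+5f_1$. Put $\beta=e_2+2f_2$ and $B=\beta/5$. Then $n=5$, and $\Halg(\srX)$ consists of the vectors
\[
\bfv=(5a,\ a\beta+bH,\ s),\qquad \bfv^2=4a^2+10b^2-10as\qquad(a,b,s\in\ZZ).
\]
Reduction modulo $5$ shows that $\bfv^2\ne-2$. Suppose that $\bfv$ is orthogonal to an isotropic vector $\bfu\ne0$. By Witt's theorem, $\bfu^\perp_\QQ/\QQ\bfu\cong\bfp^\perp_\QQ/\QQ\bfp\cong\QQ H$. So the integer $\bfv^2$ is $10$ times the square of a rational number, and hence is divisible by $5$. It follows that $5\mid a$ and $25\mid\rank\bfv$.

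On the other hand, Theorem \ref{thm:yoshioka} gives a torsion-free sheaf with Mukai vector $(5,\beta,0)$. Its double dual $\cE$ is a bundle of minimal positive rank, so its nonzero endomorphisms are injective and $\cE$ is simple. For this $\cE$, the two vectors required in \cite[\S4.3]{CLZZ} do not exist. This is not a counterexample to \eqref{eq:main}: here $\kappa$ is $1$ or $5$, and we do not know which.
\end{example}

\begin{remark}
Let $Z$ be a constant cycle Lagrangian subvariety of a smooth projective moduli space of stable twisted sheaves, and suppose that $Z$ meets the locally free locus. An \'etale cover of a dense open subset of $Z$ carries a constant cycle family of defect at most $0$. Hence our class $\fro_\srX$ is the one of \cite[Definition 4.1]{CLZZ}, and a single such $Z$ in rank $n$ gives $\kappa=1$. There is always a projective moduli space consisting of bundles of rank $n$ \cite[Lemma 2.3]{LL26}. The unrestricted statement would thus follow from Voisin's conjecture \cite[Conjecture 0.4]{Voi16} that projective hyper-K\"ahler varieties contain constant cycle Lagrangian subvarieties.
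\end{remark}

\end{document}
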